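\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

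\begin{document}
\title[Quaternionic Eisenstein series on $\mathrm{U}(2,n)$]{A short proof of the rationality of quaternionic Eisenstein series on $\mathrm{U}(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG=\mathrm{U}(2,n)$, $n\equiv 2\bmod 4$, be attached to a Hermitian space that is split at every finite place, over an imaginary quadratic field of odd discriminant. Kim and Shan proved that the quaternionic Heisenberg Eisenstein series of weight $\ell>n$ on $\bG$ has rational Fourier coefficients with bounded denominators. We give a short proof of their theorem and correct its normalizing constants. One Gauss sum handles all finite places, and Fourier inversion at the origin determines the archimedean integrals. The result is a single divisor sum formula for all non-constant coefficients.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

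\section{Introduction}
The Fourier coefficients of the holomorphic Eisenstein series on $\mathrm{SL}_2(\Z)$ are divisor sums, up to a factor involving a Bernoulli number, so their rationality is evident. Rationality persists on many tube domains \cite{Ts}. On $\mathrm{Sp}_4$ and $\mathrm{O}(2,n)$ one again finds divisor sums, in the form of the Maass relations \cite{EZ,KSR,Sc}.

Quaternionic modular forms are non-holomorphic analogues attached to the discrete series of Gross and Wallach \cite{GW}. Their Fourier expansions were described by Pollack \cite{Po1} for exceptional groups, and by Hilado, McGlade and Yan \cite{HMY} for $\mathrm{U}(2,n)$. For a parallel family of Eisenstein series on $\mathrm{SO}(3,n+1)$, Pollack \cite{Po2} showed that the coefficients are algebraic, and Kim and Yamauchi \cite{KY1} computed them. Building on these works, Kim and Shan \cite{KS} established rationality for the Heisenberg Eisenstein series on $\mathrm{U}(2,n)$. We reprove their theorem by showing directly that its coefficients are divisor sums too.

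The statement requires some notation. Let $E$ be an imaginary quadratic field with odd discriminant $-D$ and ring of integers $\oo$. Let $n\equiv2\bmod4$, and let $\bV=Eb_1\oplus\bV_0\oplus Eb_2$ be a Hermitian space of signature $(2,n)$, split at every finite place, where $b_1,b_2$ is a hyperbolic pair orthogonal to $\bV_0$. Fix a self-dual $\oo$-lattice $L\subset\bV_0$. The stabilizer of $Eb_1$ in $\bG=\mathrm{U}(\bV)$ is a parabolic subgroup $\bP=\bM\bN$. We write $(z,h)$ for the elements of $\bM=\mathrm{Res}_{E/\Q}\mathbf{G}_{\mathrm m}\times\mathrm{U}(\bV_0)$, and $\bZ$ for the center of $\bN$.

For $\ell>n$, let $E_\ell$ be the weight $\ell$ Eisenstein series of \cite{KS}, recalled in \S\ref{sec Eis}. Its constant terms along $\bZ$ and $\bN$ are related by
\begin{equation}\label{eq expansion}
E_{\ell,\bZ}(g_fg_\infty)=E_{\ell,\bN}(g_fg_\infty)+\sum_{\substack{0\ne T\in\bV_0\\ \ip TT\ge0}}a_T(E_\ell,g_f)\,\W_T(g_\infty),
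\end{equation}
where $\W_T$ is the generalized Whittaker function \eqref{eq W}. Put $k=2\ell+2-n$, and for integers $q\ge0$ put
\[
c(q)=\sum_{d\mid\gcd(q,D)}d^{k/2}\sigma_{k-1}(q/d).
\]
Here $\sigma_j(q)=\sum_{d\mid q}d^j$ for $q\geq1$, and $\sigma_{k-1}(0)=-B_k/2k$ with $B_k$ the Bernoulli number. For a non-zero ideal $\fa\subseteq\oo$ and $S\in\bV_0(\A_f)$, the notation $\fa\mid S$ means $S\in\fa L\otimes\widehat\Z$.

\begin{thm}\label{main}
Let $\ell>n$, and let $0\neq T\in\bV_0$ satisfy $\ip TT\ge0$.
\begin{enumerate}
\item For $m=(z,h)\in\bM(\A_f)$, the coefficient $a_T(E_\ell,m)$ is the rational number
\begin{equation}\label{eq main}
a_T(E_\ell,m)=\frac{(-1)^\ell4^{\ell+1}}{(\ell!)^2\,c(0)}\,|z|_E^{\ell+1}\sum_{\fa\mid zTh}\Nm(\fa)^\ell\,c\!\left(\frac{\ip TT}{|z|_E\,\Nm(\fa)}\right).
\end{equation}
\item For $m=(z,h)\in\bM(\A)$, the constant term is
\[
E_{\ell,\bN}(m)=|z|_E^{\ell+1}\,\frac{\zeta_E(\ell+1)}{\pi^{2\ell+1}}\,[u_1^\ell][u_2^\ell],
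\]
where $[u_1^\ell][u_2^\ell]$ is the basis vector defined in \S\ref{sec QMF}.
\item One has $a_T(E_\ell,1)\neq0$ if and only if $T\in L$. The denominator of $a_T(E_\ell,1)$ divides the product of $(\ell!)^2\sigma_{k/2}(D)$ and the numerator of $B_k$.
\end{enumerate}
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.1]{KS}, with the explicit formula in closed form; Remark \ref{rmk Q} converts our formula into theirs. Two points of normalization differ.
\begin{enumerate}
\item The function $\W_T$ is canonical only up to a scalar, and ours is $D^{-\ell-1/2}$ times that of \cite{HMY}. An odd power of $\sqrt D$ is necessary: by \eqref{eq main}, the unscaled function gives coefficients in $\sqrt D\,\Q$. This factor is not visible in \cite{KS}, where the archimedean integrals are computed with a measure and a character that do not involve $D$. We use the component at infinity of the global character, and the measure giving $\bN(\Q)\backslash\bN(\A)$ volume $1$, as \eqref{eq expansion} requires.
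\item In place of the constants $C_\ell$ and $D_{n,\ell}$ printed in \cite{KS} for ranks $1$ and $2$, we find $2C_\ell$ and $2^{2\ell+1-2n}D^{-k/2}D_{n,\ell}$. We compute the two ranks independently, so the fact that both fit \eqref{eq main} is a check on our constants.
\end{enumerate}
\end{rmk}

As in \cite{KS}, we begin with the standard unfolding into local integrals. The simplification lies in their evaluation.
\begin{itemize}
\item At a finite place, \cite{KS} treats split, inert and ramified primes separately, using the quadratic Siegel series of \cite{KY1} and a ramified variant. We also detect a congruence by an additive character, as both papers do, but we keep the Hermitian structure. One Gauss sum and one change of variable then produce the divisor sum at every prime.
\item At infinity, \cite{KS} follows Pollack's idea \cite{Po2} of passing to the inverse Fourier transform, and identifies that transform with a hypergeometric function. We need its value only at the origin. Indeed, multiplicity one and the action of $\bM(\R)$ determine the integral up to one constant, a familiar reduction (see for instance \cite[\S3]{KY2}). The same argument treats rank $1$, and the unwanted parts of the constant term vanish by continuity.
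\end{itemize}
Beyond textbook facts, we quote only Godement's convergence criterion and the multiplicity one theorem of \cite{HMY}, which underlies the definition of $a_T$. Both are also inputs to \cite{KS}. No result of \cite{KS}, \cite{KY1} or \cite{Po2} is used.

Section \ref{sec prelim} fixes notation, and Section \ref{sec Heis} defines and unfolds $E_\ell$. The rank $2$ integrals are evaluated in Section \ref{sec rank2}. Section \ref{sec lower} deals with the lower ranks and completes the proof.

\section{Preliminaries on the unitary group}\label{sec prelim}
Put $\delta=i\sqrt D\in E\subset\C$. For $p\le\infty$ let $E_p=E\otimes\Q_p$, and for $p<\infty$ let $\oo_p=\oo\otimes\Z_p$. Both locally and adelically we write $|z|_E=|z\bar z|$ and $\tr z=z+\bar z$. The symbol $\Char(\cdot)$ is $1$ if the enclosed condition holds and $0$ otherwise.

Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$, and set $\psi_E(y)=\psi(\tr(y/\delta))$. We use the same letters for their local components. Thus
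\begin{equation}\label{eq psi}
\psi(x\tr y)=\psi_E(x\delta y)\qquad(x\in\Q_p,\ y\in E_p).
\end{equation}
Since $\delta$ generates the different, $\oo_p$ is its own annihilator under $\psi_E(xy)$. On $\C$ we have $\psi_E(y)=e^{4\pi i\operatorname{Im}(y)/\sqrt D}$. All additive measures are self-dual. So $\Z_p$ and $\oo_p$ have volume $1$, $\R$ carries Lebesgue measure, and $\C$ carries $2/\sqrt D$ times Lebesgue measure.

\subsection{The Hermitian space and its lattice}
The form $\ip{\,}{\,}$ is linear in the first variable, and $\ip{b_1}{b_2}=1$. Put $u_1=(b_1+b_2)/\sqrt2$ and $v_n=(b_1-b_2)/\sqrt2$. Fix an orthogonal basis $u_2,v_1,\dots,v_{n-1}$ of $\bV_0(\R)$ with $\ip{u_2}{u_2}=1$ and $\ip{v_j}{v_j}=-1$. The self-dual measure for $\psi_E(\ip Tv)$ is the product measure in this basis, and at a finite place it gives $L_p=L\otimes\Z_p$ volume $1$.

\begin{lemma}\label{lem lattice}
For $p<\infty$ one has $L_p=L'\oplus L''$, where $L'$ and $L''$ are totally isotropic free $\oo_p$-modules of rank $n/2$ in perfect duality.
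\end{lemma}
\begin{proof}
By Witt cancellation, $\bV_0(\Q_p)$ has a hyperbolic basis. Scale one of its vectors $e_1$ so that $\ip{e_1}{L_p}=\oo_p$. Then $e_1\in L_p$, and $\ip{e_1}{e_2}=1$ for some $e_2\in L_p$. Subtracting $\frac{1+\delta}2\ip{e_2}{e_2}e_1$ makes $e_2$ isotropic. Now $\oo_pe_1\oplus\oo_pe_2$ splits off orthogonally. Its complement is a self-dual lattice in a split space, so we conclude by induction.
\end{proof}

\subsection{The Heisenberg parabolic subgroup}
The group $\bG$ acts on the right. The element $m=(z,h)\in\bM$ sends $b_1$, $w\in\bV_0$, $b_2$ to $z^{-1}b_1$, $wh$, $\bar zb_2$. The group $\bN$ consists of the elements $n(v,r)$, with $v\in\bV_0$ and $r\in\mathbf G_{\mathrm a}$, given by
\[
b_1\mapsto b_1,\qquad w\mapsto w-\ip wvb_1,\qquad b_2\mapsto b_2+v+\big(r\delta-\tfrac12\ip vv\big)b_1.
\]
The measure $dv\,dr$ gives $\bN(\Q)\backslash\bN(\A)$ volume $1$. We put $\chi_T(n(v,r))=\psi_E(\ip Tv)$. Since $m\,n(v,r)\,m^{-1}=n(\bar zvh^{-1},z\bar zr)$, conjugation by $m$ multiplies the measure by $|z|_E^{n+1}$ and pulls $\chi_T$ back to $\chi_{zTh}$.

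\section{The quaternionic Heisenberg Eisenstein series}\label{sec Heis}
\subsection{Quaternionic modular forms}\label{sec QMF}
Let $V^+=\C u_1\oplus\C u_2$, and let $K_\infty\simeq\mathrm U(2)\times\mathrm U(n)$ be its stabilizer in $\bG(\R)$. We view the $K_\infty$-module $\VV_\ell=\operatorname{Sym}^{2\ell}V^+\otimes\det_{V^+}^{-\ell}$ as the space of forms of degree $2\ell$ in $u_1,u_2$, and write $[u^j]=u^j/j!$. The \emph{middle coefficient} of a vector is its coefficient of $[u_1^\ell][u_2^\ell]$.

For $\alpha\in\{1,2\}$, $1\le j\le n$ and $\lambda\in\C$, let $Y_{\alpha j}(\lambda)$ be right differentiation on $\bG(\R)$ along the Lie algebra element $x\mapsto\lambda\ip x{v_j}u_\alpha-\bar\lambda\ip x{u_\alpha}v_j$. Put $X^\pm_{\alpha j}=\frac12(Y_{\alpha j}(1)\mp iY_{\alpha j}(i))$. The Schmid equations $\mathcal D_\ell^\pm F=0$ of \cite[\S3.1]{HMY}, for $F:\bG(\R)\to\VV_\ell$, are
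\begin{equation}\label{eq Schmid}
(\partial_{u_1}X^+_{1j}+\partial_{u_2}X^+_{2j})F=0,\qquad(\partial_{u_1}X^-_{2j}-\partial_{u_2}X^-_{1j})F=0\qquad(1\le j\le n).
\end{equation}
A quaternionic modular form of weight $\ell$ is a smooth $K_\infty$-equivariant function $\bG(\Q)\backslash\bG(\A)\to\VV_\ell$ of moderate growth that satisfies \eqref{eq Schmid}.

For $T\in\bV_0(\R)$, let $\Wh(T)$ be the space of smooth solutions of \eqref{eq Schmid} of moderate growth such that $F(\mu g\kappa)=\chi_T(\mu)F(g)\cdot\kappa$ for $\mu\in\bN(\R)$ and $\kappa\in K_\infty$.

\begin{thm}[{\cite[Theorem 1.1]{HMY}}]\label{thm HMY}
Let $T\ne0$. If $\ip TT<0$, then $\Wh(T)=0$. If $\ip TT\ge0$, then $\Wh(T)$ is spanned by one function $\W_T$, whose value at $m=(z,h)\in\bM(\R)$ is
\begin{equation}\label{eq W}
\W_T(m)=D^{-\ell-\frac12}\,|z|_E^{\ell+1}\sum_{j=-\ell}^\ell\Big(\frac{|\beta|}\beta\Big)^jK_j(|\beta|)\,[u_1^{\ell-j}][u_2^{\ell+j}],
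\end{equation}
where $\beta=-4\pi\sqrt{2/D}\,\ip{u_2}{zTh}\neq0$.
\end{thm}

Our character $\chi_T$ has index $-2T/\sqrt D$ in the notation of \cite{HMY}. The function $K_j(x)=\frac12\int_0^\infty t^{j-1}e^{-x(t+1/t)/2}dt$ is the usual Bessel function (the $2$ in the exponent is missing from the integral displayed there).

The middle coefficient of $\W_T(1)$ is $\omega(\ip T{u_2})$, where $\omega(y)=D^{-\ell-1/2}K_0(4\pi\sqrt{2/D}\,|y|)$. The only Bessel integral we need is $\int_0^\infty t^{2j+1}K_0(t)\,dt=4^j(j!)^2$. In polar coordinates it gives
\begin{equation}\label{eq moment}
\int_\C|y|^{2j}\,\omega(y)\,dy=\frac{\pi\,(j!)^2D^{j-\ell}}{(8\pi^2)^{j+1}}\qquad(j=0,1,2,\dots).
\end{equation}

\subsection{The Eisenstein series \texorpdfstring{$E_\ell$}{E}}\label{sec Eis}
We describe the inducing section as a function of a non-zero isotropic vector $x$. For $p<\infty$ put
\[
\varphi_p(x)=\sum_{t\in E_p^\times/\oo_p^\times}|t|_E^{\ell+1}\Char(tx\in\oo_pb_1\oplus L_p\oplus\oo_pb_2).
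\]
At infinity put $x_\alpha=\sqrt2\ip x{u_\alpha}$, $\rho=|x_1|^2+|x_2|^2$, and
\[
\varphi_\infty(x)=\frac{A^\ell B^\ell}{\pi^{2\ell+1}(\ell!)^2\rho^{2\ell+1}},\qquad A=x_1u_1+x_2u_2,\quad B=\bar x_1u_2-\bar x_2u_1.
\]
At every place $\varphi_p(zx)=|z|_E^{-\ell-1}\varphi_p(x)$. The vector $A/\sqrt2$ is the projection of $x$ to $V^+$, and $B$ is characterized by $\ip AB=0$ and $A\wedge B=\rho\,u_1\wedge u_2$. Hence $\varphi_\infty(x\kappa)=\varphi_\infty(x)\cdot\kappa$ for $\kappa\in K_\infty$. The product $\varphi=\prod_{p\le\infty}\varphi_p$ satisfies
\begin{equation}\label{eq b1}
\varphi(b_1m)=|z|_E^{\ell+1}\,\frac{\zeta_E(\ell+1)}{\pi^{2\ell+1}}\,[u_1^\ell][u_2^\ell]\qquad(m=(z,h)\in\bM(\A)).
\end{equation}
Thus $\varphi(b_1g)$ is the section $f_\ell(g,\ell+1)$ of \cite{KS}, and the Eisenstein series is the sum over the isotropic lines of $\bV$
\[
E_\ell(g)=\sum_{\gamma\in\bP(\Q)\backslash\bG(\Q)}\varphi(b_1\gamma g)=\sum_{Ex}\varphi(xg).
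\]
As $\ell+1>n+1$, Godement's criterion \cite{Bo} shows that the series and its derivatives converge absolutely and locally uniformly, and that $E_\ell$ has moderate growth. By the next lemma it is a quaternionic modular form. A similar verification, for vectors of positive norm, appears in \cite{HMY}.

\begin{lemma}\label{lem Schmid}
For isotropic $x\ne0$, the function $g\mapsto\varphi_\infty(xg)$ satisfies \eqref{eq Schmid}.
\end{lemma}
\begin{proof}
On functions of $(x_1,x_2)$, the operator $X^+_{\alpha j}$ acts as $\sqrt2\ip x{v_j}\partial_{x_\alpha}$, and $X^-_{\alpha j}$ acts as its complex conjugate. We must therefore show that $\partial_{u_1}\partial_{x_1}+\partial_{u_2}\partial_{x_2}$ and $\partial_{u_1}\partial_{\bar x_2}-\partial_{u_2}\partial_{\bar x_1}$ kill $\varphi_\infty$. For the first operator,
\[
\sum_\alpha\partial_{u_\alpha}\partial_{x_\alpha}\frac{A^\ell B^\ell}{\rho^{2\ell+1}}
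=\frac{\ell}{\rho^{2\ell+1}}\sum_\alpha\partial_{u_\alpha}(u_\alpha A^{\ell-1}B^\ell)-\frac{2\ell+1}{\rho^{2\ell+2}}\sum_\alpha\bar x_\alpha\partial_{u_\alpha}(A^\ell B^\ell).
\]
The first sum on the right is $(2\ell+1)A^{\ell-1}B^\ell$ by Euler's identity. The second is $\ell\rho A^{\ell-1}B^\ell$, because $\sum\bar x_\alpha\partial_{u_\alpha}$ sends $A$ to $\rho$ and $B$ to $0$. So the two terms cancel. The substitution $(x_1,x_2)\mapsto(-\bar x_2,\bar x_1)$ multiplies $\varphi_\infty$ by $(-1)^\ell$ and exchanges the two operators up to sign.
\end{proof}

\subsection{Unfolding the Fourier coefficients}
Let $E_\ell^T(g)$ be the integral of $E_\ell(\mu g)\chi_T^{-1}(\mu)$ over $\bN(\Q)\backslash\bN(\A)$. By definition, it equals $a_T(E_\ell,g_f)\W_T(g_\infty)$ for the vectors $T$ in \eqref{eq expansion}. Put
\[
J(T,g)=\int_{\bN(\A)}\varphi(b_2\mu g)\chi_T^{-1}(\mu)\,d\mu,\qquad
I(T,g)=\int_{\A_E}\varphi((T+yb_1)g)\,\psi_E(y)\,dy,
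\]
where in the second integral $T$ is non-zero and isotropic.

\begin{lemma}\label{lem unfold}
Let $S$ run over generators of the isotropic lines of $\bV_0$, one for each line. Then
\[
E_\ell^T(g)=J(T,g)+\begin{cases}
0&\text{if }\ip TT\ne0,\\
I(T,g)&\text{if }\ip TT=0,\ T\ne0,\\
\varphi(b_1g)+\sum_S\int_{\A_E}\varphi((S+yb_1)g)\,dy&\text{if }T=0.
\end{cases}
\]
\end{lemma}
\begin{proof}
Each isotropic line of $\bV$ contains exactly one of the vectors $b_2\mu$ with $\mu\in\bN(\Q)$, $S+yb_1$ with $y\in E$, and $b_1$. The first family unfolds to $J(T,g)$, and $b_1$ contributes only to $T=0$. For fixed $S$, the second family contributes $F(-\ip Sv)$ to $E_\ell(n(v,r)g)$, where $F$ is the $E$-periodization of $y\mapsto\varphi((S+yb_1)g)$. The $T$th coefficient of this function of $v$ vanishes unless $T=\xi S$ with $\xi\in E$, and it then equals $\int_{\A_E}\varphi((S+yb_1)g)\psi_E(\xi y)\,dy$. If $T\neq0$ we may take $S=T$.
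\end{proof}

These integrals converge absolutely, because the series does so uniformly on compact sets. Hence they are products of local integrals, which for $I$ and $J$ we call $I_p$ and $J_p$. For $m=(z,h)$ we have $(T+yb_1)m=z^{-1}(zTh+yb_1)$ and $b_2m=\bar zb_2$. Together with the substitution $\mu\mapsto m\mu m^{-1}$, this gives
\begin{equation}\label{eq equiv}
I_p(T,m)=|z|_E^{\ell+1}I_p(zTh,1),\qquad J_p(T,m)=|z|_E^{n-\ell}J_p(zTh,1)\qquad(p\le\infty).
\end{equation}

\begin{lemma}\label{lem Wh}
The integrals $J_\infty(T,\cdot)$, for $T\in\bV_0(\R)$, and $I_\infty(T,\cdot)$, for non-zero isotropic $T\in\bV_0(\R)$, converge absolutely and belong to $\Wh(T)$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the norm for which the $u_\alpha,v_j$ are orthonormal. On the isotropic cone $\rho=\|x\|^2$, so $\varphi_\infty$ is smooth there away from $0$. By homogeneity, $\varphi_\infty(xg)$ and each of its right derivatives in $g$ are $O(\|xg\|^{-2\ell-2})$, hence $O(\|g^{-1}\|^{2\ell+2}\|x\|^{-2\ell-2})$. Moreover
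\[
\|b_2n(v,r)\|^2\ge1+\|v\|^2+Dr^2,\qquad\|T+yb_1\|^2=\|T\|^2+|y|^2.
\]
Since $2\ell+2>2n+1=\dim\bN$, both integrals converge absolutely, have moderate growth, and may be differentiated under the integral sign. They satisfy \eqref{eq Schmid} by Lemma \ref{lem Schmid}. They inherit $K_\infty$-equivariance from $\varphi_\infty$, and $\bN(\R)$-equivariance follows by translating the variable of integration.
\end{proof}

\section{Rank 2 Fourier coefficients}\label{sec rank2}
\subsection{Non-archimedean components}
Let $p$ be any prime. For $x\in\Q_p$, put $\theta=\theta(x)=1$ if $x\delta\in\oo_p$, and $\theta=x\delta$ otherwise. Since $(x\delta)^2=-Dx^2$ lies in $\Q_p$, either $x\delta$ or its inverse is integral. Therefore
\[
\theta\oo_p=\oo_p+x\delta\oo_p,\qquad|\theta|_E=\max(1,|Dx^2|_p).
\]

\begin{lemma}\label{lem Gauss}
For $x\in\Q_p$ and $S\in\bV_0(\Q_p)$,
\[
\int_{L_p}\psi(x\ip ww)\,\psi_E(-\ip{\theta S}w)\,dw=|\theta|_E^{-n/2}\Char(S\in L_p)\,\psi(-x\ip SS).
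\]
\end{lemma}
\begin{proof}
Write $w=w'+w''$ and $S=S'+S''$ according to Lemma \ref{lem lattice}. By \eqref{eq psi} we have $\psi(x\ip ww)=\psi_E(x\delta\ip{w'}{w''})$. If $x\delta\in\oo_p$, this function is trivial on $L_p$, and both sides equal $\Char(S\in L_p)$.

Otherwise the integrand is $\psi_E(\theta\ip{w'-S'}{w''}-\theta\ip{S''}{w'})$. Integration over $w''$ restricts $w'$ to the coset $S'+\theta^{-1}L'$, of volume $|\theta|_E^{-n/2}$. This coset lies in $L'$ if $S'\in L'$, and misses $L'$ otherwise. The remaining character of $w'$ has integral zero over it unless $S''\in L''$. In that case it is constant, with value $\psi_E(-\theta\ip{S''}{S'})=\psi(-x\ip SS)$.
\end{proof}

Put $\epsilon_p=1-p^{-k}$ if $p\nmid D$, and $\epsilon_p=1-p^{-k/2}$ if $p\mid D$.

\begin{lemma}\label{lem line}
If $b\in p^e\Z_p^\times$ with $e\ge0$, then
$\int_{\Q_p}|\theta(x)|_E^{-k/2}\psi(bx)\,dx=\epsilon_p\,p^{e(1-k)}c(p^e)$.
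\end{lemma}
\begin{proof}
The function
\[
H(x)=\max(1,|x|_p)^{-k}=(1-p^{-k})\sum_{j\ge0}p^{-jk}\Char(x\in p^{-j}\Z_p)
\]
has Fourier transform $(1-p^{-k})\sum_{j=0}^ep^{j(1-k)}=(1-p^{-k})p^{e(1-k)}\sigma_{k-1}(p^e)$ at $b$. If $p\nmid D$, then $|\theta|_E^{-k/2}=H$ and we are done. If $p\mid D$, then
\[
|\theta(x)|_E^{-k/2}=\frac{H(x)+p^{-k/2}H(px)}{1+p^{-k/2}},
\]
since both sides equal $1$ on $\Z_p$ and $p^{k/2}|x|_p^{-k}$ elsewhere. Its transform at $b$ is $\epsilon_p\,p^{e(1-k)}\big(\sigma_{k-1}(p^e)+p^{k/2}\sigma_{k-1}(p^{e-1})\big)$, where the last term is absent for $e=0$.
\end{proof}

\begin{prop}\label{prop finite}
Let $T\in\bV_0(\A_f)$ satisfy $\ip TT\in q\widehat\Z^\times$ with $q\in\Q_{>0}$. Then
\[
\prod_{p<\infty}J_p(T,1)=\frac{D^{k/2}\,q^{1-k}}{\zeta(k)\,\sigma_{k/2}(D)}\sum_{\fa\mid T}\Nm(\fa)^\ell\,c\!\left(\frac q{\Nm(\fa)}\right).
\]
\end{prop}
\begin{proof}
The term $t$ in the sum defining $\varphi_p(b_2n(v,r))$ is non-zero exactly when
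\[
t\in\oo_p,\qquad tv\in L_p,\qquad r\delta-\tfrac12\ip vv\in t^{-1}\oo_p.
\]
For $b\in\Q_p$, let $f_t(b)$ be the volume of $\{r\in\Q_p: r\delta-b/2\in t^{-1}\oo_p\}$. The map $(b,r)\mapsto y=r\delta-b/2$ preserves measures, because the basis $1,\frac{1+\delta}2$ of $\oo_p$ has coordinates $(-2,0)$, $(-1,\frac12)$, with determinant $-1$. Since $\tr y=-b$, equation \eqref{eq psi} gives
\[
\int_{\Q_p}f_t(b)\psi(-xb)\,db=\int_{t^{-1}\oo_p}\psi_E(x\delta y)\,dy=|t|_E^{-1}\Char(x\delta\in t\oo_p).
\]
Invert this transform and replace $x$ by $t\bar tx$. The result is
\[
f_t(\ip vv)=\int_{\Q_p}\Char(x\delta\bar t\in\oo_p)\,\psi(x\ip{tv}{tv})\,dx.
\]
The two conditions $t\in\oo_p$ and $x\delta\bar t\in\oo_p$ together say that $\theta\bar t\in\oo_p$. With $w=tv$ we obtain
\[
J_p(T,1)=\sum_{t}|t|_E^{\ell+1-n}\int_{\Q_p}\Char(\theta\bar t\in\oo_p)\int_{L_p}\psi(x\ip ww)\,\psi_E(-\ip{T/\bar t}w)\,dw\,dx.
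\]
For fixed $x$, take $a=\theta\bar t$ as the new summation variable, and apply Lemma \ref{lem Gauss} with $S=T/a$. Since $(\ell+1-n)+n/2=k/2$, we get
\begin{equation}\label{eq local}
J_p(T,1)=\sum_{\substack{a\in(\oo_p\cap E_p^\times)/\oo_p^\times\\ T\in aL_p}}|a|_E^{\ell+1-n}\int_{\Q_p}|\theta(x)|_E^{-k/2}\,\psi\Big(\!-x\frac{\ip TT}{a\bar a}\Big)\,dx.
\end{equation}
The right side converges absolutely, which justifies the rearrangement. Now apply Lemma \ref{lem line} and multiply over $p$. As $c$ is multiplicative on positive integers, the product is
\[
\Big(\prod_p\epsilon_p\Big)\sum_{\fa\mid T}\Nm(\fa)^{n-\ell-1}\Big(\frac q{\Nm(\fa)}\Big)^{1-k}c\Big(\frac q{\Nm(\fa)}\Big).
\]
Finally, $(n-\ell-1)+(k-1)=\ell$ and $\prod_p\epsilon_p=D^{k/2}/(\zeta(k)\sigma_{k/2}(D))$.
\end{proof}

\begin{rmk}\label{rmk Q}
Let $T\in L$ with $\ip TT>0$ and $p^e\,\|\,\ip TT$. The polynomial $Q_{T,p}$ of \cite{KS} is characterized by $J_p(T,1)=\epsilon_pQ_{T,p}(p^{(1-k)/2})$ for all $\ell>n$. Put
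\[
R_e(X)=\sum_{j=0}^eX^{2j}+\Char(p\mid D)\,p^{1/2}\sum_{j=0}^{e-1}X^{2j+1},
\]
so that $R_e(p^{(1-k)/2})=p^{e(1-k)}c(p^e)$. Then \eqref{eq local} says that
\[
Q_{T,p}(X)=\sum_{j=0}^e\ \sum_{\fa\mid T,\ \Nm(\fa)=p^j}p^{j(n-1)/2}X^jR_{e-j}(X).
\]
This polynomial is visibly monic and palindromic of degree $2e$. Hence the divisor sum in Proposition \ref{prop finite} equals $\prod_pQ_{T,p}(p^{(k-1)/2})$, which is the expression in \cite{KS}.
\end{rmk}

\subsection{Archimedean component}
\begin{prop}\label{prop arch2}
Let $T\in\bV_0(\R)$. If $\ip TT\le0$, and in particular if $T=0$, then $J_\infty(T,g)=0$. If $\ip TT>0$, then
\[
J_\infty(T,g)=\gamma_2\,\ip TT^{k-1}\,\W_T(g),\qquad\gamma_2=\frac{4^{\ell+1}(2\pi)^k}{(\ell!)^2\,(k-1)!\,D^{k/2}}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem Wh} and Theorem \ref{thm HMY}, the integral vanishes when $\ip TT<0$. It is continuous in $T$, being the Fourier transform of an integrable function. As $n\geq2$, every $T$ with $\ip TT=0$ is a limit of vectors of negative norm. This proves the first claim.

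For $\ip TT>0$, the same two results give $J_\infty(T,\cdot)=\gamma(T)\W_T$ for a scalar $\gamma(T)$. By \eqref{eq W} we have $\W_T(m)=|z|_E^{\ell+1}\W_{zTh}(1)$, so \eqref{eq equiv} gives $\gamma(zTh)=|z|_E^{k-1}\gamma(T)$. The vectors of positive norm form one orbit under $\bM(\R)$. Hence $\gamma(T)=\gamma_2\ip TT^{k-1}$ for some constant $\gamma_2$.

To find it, let $F(v)$ be the middle coefficient of $\int_\R\varphi_\infty(b_2n(v,r))\,dr$. The bounds in the proof of Lemma \ref{lem Wh} show that $F$ is continuous and integrable. We have just seen that its Fourier transform is $\gamma_2\ip TT^{k-1}\omega(\ip T{u_2})$ for $\ip TT>0$, and zero elsewhere. This transform is integrable, as $\omega>0$ and the integral computed below is finite. Fourier inversion at $v=0$ therefore reads
\[
F(0)=\gamma_2\int_{\ip TT>0}\ip TT^{k-1}\,\omega(\ip T{u_2})\,dT.
\]
For $x=b_2n(0,r)$ we have $(x_1,x_2)=(1+r\delta,0)$, so
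\[
F(0)=\frac1{\pi^{2\ell+1}}\int_\R\frac{dr}{(1+Dr^2)^{\ell+1}}=\frac{(2\ell)!}{(2\pi)^{2\ell}(\ell!)^2\sqrt D}.
\]
On the right, write $T=yu_2+T'$ with $T'\in\C^{n-1}$. Since $(k-1)+(n-1)=2\ell$, the beta integral gives
\[
\int_{\|T'\|<|y|}(|y|^2-\|T'\|^2)^{k-1}\,dT'=\Big(\frac{2\pi}{\sqrt D}\Big)^{n-1}\frac{(k-1)!}{(2\ell)!}\,|y|^{4\ell}.
\]
Using \eqref{eq moment} with $j=2\ell$, we arrive at
\[
\frac{(2\ell)!}{(2\pi)^{2\ell}(\ell!)^2\sqrt D}=\gamma_2\,\Big(\frac{2\pi}{\sqrt D}\Big)^{n-1}\frac{\pi\,(k-1)!\,(2\ell)!\,D^\ell}{(8\pi^2)^{2\ell+1}},
\]
which gives the stated value of $\gamma_2$.
\end{proof}

\section{Fourier coefficients of lower rank}\label{sec lower}
\subsection{Rank 1 coefficients}
The finite places are immediate, as in \cite{KS}. For $p<\infty$,
\[
I_p(T,1)=\sum_t|t|_E^{\ell+1}\Char(tT\in L_p)\int_{t^{-1}\oo_p}\psi_E(y)\,dy,
\]
and the last integral is $|t|_E^{-1}\Char(t^{-1}\in\oo_p)$. Take $t^{-1}$ as the local generator of an ideal $\fa$. By \eqref{eq equiv}, for non-zero isotropic $T\in\bV_0$ and $m=(z,h)\in\bM(\A_f)$ we get
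\begin{equation}\label{eq finite1}
\prod_{p<\infty}I_p(T,m)=|z|_E^{\ell+1}\sum_{\fa\mid zTh}\Nm(\fa)^\ell.
\end{equation}

\begin{prop}\label{prop arch1}
For non-zero isotropic $T\in\bV_0(\R)$,
\[
I_\infty(T,g)=\gamma_1\W_T(g),\qquad\gamma_1=\frac{(-1)^\ell4^{\ell+1}}{(\ell!)^2}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem Wh} and Theorem \ref{thm HMY}, the identity holds with some scalar $\gamma_1$. The scalar is independent of $T$ by \eqref{eq W} and \eqref{eq equiv}, because the non-zero isotropic vectors form one orbit under $\bM(\R)$. Rescaling $y$, we find for $\xi\in\C^\times$ that
\begin{equation}\label{eq xi}
\int_\C\varphi_\infty((T+yb_1)g)\,\psi_E(\xi y)\,dy=|\xi|^{2\ell}I_\infty(\xi T,g)=\gamma_1|\xi|^{2\ell}\,\W_{\xi T}(g).
\end{equation}
Take $g=1$ and $T=u_2+v_1$, and apply Fourier inversion at $y=0$ to the middle coefficient. For $x=T$ we have $(x_1,x_2)=(0,\sqrt2)$, so by \eqref{eq moment}
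\[
\frac{(-1)^\ell}{2^{\ell+1}\pi^{2\ell+1}}=\gamma_1\int_\C|\xi|^{2\ell}\omega(\xi)\,d\xi=\gamma_1\,\frac{\pi\,(\ell!)^2}{(8\pi^2)^{\ell+1}}.\qedhere
\]
\end{proof}

\subsection{The constant term}
\begin{prop}\label{prop const}
For all $g\in\bG(\A)$ one has $E_{\ell,\bN}(g)=\varphi(b_1g)$.
\end{prop}
\begin{proof}
We use the case $T=0$ of Lemma \ref{lem unfold}. The term $J(0,g)$ vanishes by Proposition \ref{prop arch2}. For the term indexed by $S$, let $\xi\to0$ in \eqref{eq xi} with $T=S$. The left side tends to the archimedean factor of that term. The right side is $O(|\xi|^\ell)$, because $K_j(t)=O(t^{-\ell})$ as $t\to0$ for $|j|\le\ell$. So this term vanishes as well.
\end{proof}

\subsection{The full Fourier expansion}
\begin{proof}[Proof of Theorem \ref{main}]
(1) If $\ip TT=0$, then $E_\ell^T=I(T,\cdot)$ by Lemma \ref{lem unfold} and Proposition \ref{prop arch2}. Formula \eqref{eq main} is then the product of \eqref{eq finite1} and $\gamma_1$.

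If $\ip TT>0$, then $E_\ell^T=J(T,\cdot)$. Apply Proposition \ref{prop finite} to $zTh$, for which $q=\ip TT/|z|_E$. Together with \eqref{eq equiv} and Proposition \ref{prop arch2}, it gives
\[
a_T(E_\ell,m)=\frac{4^{\ell+1}}{(\ell!)^2}\cdot\frac{(2\pi)^k}{(k-1)!\,\zeta(k)\,\sigma_{k/2}(D)}\cdot|z|_E^{n-\ell+k-1}\sum_{\fa\mid zTh}\Nm(\fa)^\ell\,c\Big(\frac q{\Nm(\fa)}\Big).
\]
Here $n-\ell+k-1=\ell+1$. By Euler's formula for $\zeta(k)$, the second factor is $(-1)^{k/2}/c(0)$, since $c(0)=-\sigma_{k/2}(D)B_k/2k$. Also $k/2\equiv\ell\bmod2$, because $n\equiv2\bmod4$. This proves \eqref{eq main}. The sum in it is finite and $|z|_E\in\Q$, so its value is rational.

(2) Combine Proposition \ref{prop const} with \eqref{eq b1}.

(3) Take $m=1$. If $T\notin L$, the sum in \eqref{eq main} is empty. If $T\in L$, it contains the term $\fa=\oo$. Since $c(q)$ is a positive integer for $q\geq 1$, the coefficient $a_T(E_\ell,1)$ is then a positive integral multiple of
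\[
\frac{(-1)^\ell4^{\ell+1}}{(\ell!)^2}\quad\text{if }\ip TT=0,\qquad\qquad
\frac{2k\cdot4^{\ell+1}}{(\ell!)^2\,|B_k|\,\sigma_{k/2}(D)}\quad\text{if }\ip TT>0.
\]
Both the non-vanishing and the bound on the denominators follow.
\end{proof}

\end{document}
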